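# Multicasting Nested Message Sets over Generic Linear Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—Nested messages are multicast over a linear broadcast channel, which is either a multi-antenna Gaussian channel or a linear deterministic channel over a finite field. The numbers of messages, receivers and antennas are arbitrary, and no degradedness is assumed. A polytope is defined by a feasibility problem in which subspaces are assigned to the messages at random and the dimension constraint of each receiver has to hold only on average. The polytope is shown to be an outer bound for every channel. For the Gaussian channel, it is shown to be the degrees-of-freedom region whenever the gains of the private receivers (those that demand more than the common message) are generic. The remaining receivers may be arbitrary. Over $\mathbb F_q$, it is shown to be the capacity region up to a factor $1-\epsilon$, for all but a fraction $O_\epsilon(1/q)$ of the private channel matrices. The encoding scheme superposes many small aligned constellations with random gains. The converse rounds the entropy function of an arbitrary code to a random chain of subspaces.

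The scheme also applies to message sets that are not nested, and it is optimal for them when each demand is shared by enough receivers.

**Index Terms**—Broadcast channels, nested message sets, linear deterministic channels, degrees of freedom, interference alignment, sub-modularity.

## I. Introduction

Broadcasting to receivers with different demands has been studied since [1]. The simplest pattern of demands is a nested one: the messages are ordered by priority, and each receiver wants the first few. With two receivers, superposition coding achieves the capacity region [2]. With three, capacity is known under further conditions [3], and superposition coding can be strictly suboptimal [4]. Over wired networks, nested multicast is as hard as general network coding [5].

Linear channels have been the main test case. Call a receiver *public* if it wants only the first message, and *private* otherwise. For two messages over linear deterministic channels, the capacity region is known with three receivers [6], and with two public and any number of private receivers [7]. Saeedi Bidokhti, Prabhakaran and Diggavi [8], whose work is our starting point, reached three public receivers for combination networks, in which each receiver observes a subset of the input coordinates. They also showed that the lemma behind their converse fails with four. Later work derives the cases with at most two public receivers from inner bounds for general channels, and treats a few other message sets [9], [10]. In the Gaussian setting, solutions are known for parallel channels with one private receiver [11] and for multi-antenna channels under degradedness assumptions [12], [13]. Each of these results limits the number of receivers of one kind or orders the receivers.

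This paper removes both restrictions and allows any number of nested messages, at the price of excluding a small set of channels. We find the degrees-of-freedom (DoF) region of almost every multi-antenna Gaussian channel. We also find, to any prescribed accuracy, the capacity region of most linear deterministic channels over large fields. The answer is the same polytope in both cases, and no condition is placed on the public receivers.

Our scheme uses alphabets that are nearly invariant under the channel gains, an idea from interference alignment [14], [15]. The closest earlier work is on compound channels with single-antenna receivers [16]–[18], where such alphabets compress a signal at many receivers at once. Algebraic conditions for alignment appear in [19]. Our converse uses the filtration of Harder and Narasimhan [20], which for polymatroids is the principal partition [21], and the monotonicity argument of [22]. With two messages, the resulting inequality is essentially an entropic form of the discrete Brascamp–Lieb inequality [23]. Our contributions are the region itself, the rounding of a whole chain of conditional entropies, and a superposition with random gains that lets several alignment patterns share the dimensions of a receiver.

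### A. Communication Setup

A source has independent uniform messages $W_1,\dots,W_L$ of rates $R_1,\dots,R_L$. Receiver $k\in\{1,\dots,K\}$ demands the messages indexed by a set $\mathcal J_k$ that contains $1$. Every message is demanded by some receiver. The demands are *nested* if $\mathcal J_k=\{1,\dots,\ell_k\}$ for every $k$.

Receiver $k$ has an $N_k\times M$ channel matrix $\mathbf H_k$ of rank $N_k$. The tuple $\mathbf H=(\mathbf H_1,\dots,\mathbf H_K)$ is fixed and known to all. A rate tuple is achievable if block codes of these rates have vanishing error probability. We consider two models.

- **Gaussian channel.** Here $Y_k=\mathbf H_kX+Z_k$ over $\mathbb C$, with $Z_k\sim\mathcal{CN}(0,\mathbf I)$ and average input power at most $P$. The DoF region $\mathcal D(\mathbf H)$ is the closure of the set of limits, as $P\to\infty$, of achievable tuples divided by $\log P$.
- **Deterministic channel.** Here $Y_k=\mathbf H_kX$ over $\mathbb F_q$. The capacity region $\mathcal C(\mathbf H)$ is the closure of the set of achievable tuples, measured in $q$-ary symbols per channel use.

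### B. Organization of the Paper

Section II illustrates the ideas, and Section III defines the region. Section IV gives the encoding scheme. Section V states and proves the optimality results. Section VI treats message sets that are not nested, and Section VII concludes.

## II. Main Ideas at a Glance

Suppose a message is sent inside a subspace $S$ of the input space. A receiver that wants the message must spend $\dim S$ dimensions on it. A receiver that does not want it loses $\dim \mathbf H_kS$ dimensions to interference. The best subspace for the second receiver may be too large for the first.

**Example 1.** Let $L=2$ and $M=4$. There are $m\ge5$ single-antenna public receivers, any four of whose rows are independent, and any number of private receivers with two antennas.

A private receiver cannot resolve more than two dimensions in one channel use. A nonzero subspace of dimension at most two is visible to at least $m-3$ public receivers. Mixtures of such subspaces therefore satisfy $d_1+\frac{m-3}{2m}d_2\le1$. For large $m$, this is close to plain time sharing.

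The choice $S=\mathbb C^4$ carries four private dimensions per dimension of interference. If it is used with weight $1/3$, the average loads leave room for $d_1=2/3$ at every receiver, with $d_2=4/3$.

To realize this average, choose a finite alphabet $\Lambda$ that grows only slightly under the public gains. Send $\sum_{i\le n}\xi_is_i$, where $s_i\in\Lambda^4$, the gains $\xi_i$ are random, and $|\Lambda|^n\approx P^{1/3}$. A public receiver sees about $P^{1/3}$ points. A private receiver with generic gains sees $P^{4/3}$ well separated points in $\mathbb C^2$. Theorem 2 shows that the DoF region is given by $4d_1+d_2\le4$ and $d_1+d_2\le2$, for every $m$. ∎

In general, we mix several assignments of subspaces to messages and impose each receiver's constraint only on the mixture. For nested demands, no code does better. The next example shows that achievability needs some condition on the private receivers.

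**Example 2.** Let $L=2$ and $M=3$. Two public receivers observe $x_1$ and $x_2$, respectively, and a private receiver observes $(x_1,x_2)$. Assigning the third axis to $W_2$ causes no interference, so the dimension count allows the pair $(1,1)$. The private receiver does not see that axis, however, and in fact $2R_1+R_2\le2$ [8]. With a generic $2\times3$ private matrix, the pair $(1,1)$ is achievable. ∎

## III. Notation and the Rate Region

Logarithms are to base 2. We write $[L]=\{1,\dots,L\}$ and $W_{\mathcal J}=(W_j)_{j\in\mathcal J}$. The field $\mathbb F$ is $\mathbb C$ in the Gaussian model and the algebraic closure of $\mathbb F_q$ in the deterministic model.

**Definition 1 (Generic channel).** A channel is *generic* if the entries of the private matrices are algebraically independent over the field generated by the entries of the public matrices.

Over $\mathbb C$, for any public matrices, Lebesgue almost every choice of the private matrices is generic.

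**Definition 2 (Assignment and type).** An *assignment* is a tuple $(S_2,\dots,S_L)$ of subspaces of $\mathbb F^M$ whose sum is direct. Its *type* is the list of integers

$$e_j=\dim S_j\quad(2\le j\le L),\qquad a_k=\dim \mathbf H_k\Big(\sum_{j\notin\mathcal J_k}S_j\Big)\quad(1\le k\le K).$$

**Definition 3 (The region).** The set $\mathcal P(\mathbf H)$ consists of all $d\in\mathbb R_{\ge0}^L$ for which some probability distribution on the types of $\mathbf H$ satisfies

$$d_j=\mathbb E[e_j],\qquad 2\le j\le L,\tag{1}$$

$$\sum_{j\in\mathcal J_k}d_j+\mathbb E[a_k]\le N_k,\qquad 1\le k\le K.\tag{2}$$

There are finitely many types, so this is a linear feasibility problem and $\mathcal P(\mathbf H)$ is a rational polytope.

**Remark 1.** Equality (1) may be relaxed to $d_j\le\mathbb E[e_j]$. Indeed, replacing $S_j$ by $0$ with a suitable probability restores equality and increases no $a_k$.

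**Remark 2.** Whether a given type occurs is a question about finitely many polynomial equations and inequations. If all entries of $\mathbf H$ are algebraically independent over $\mathbb Q$, the answer depends only on the dimensions and the demands, and it can be computed by elimination.

## IV. An Alignment Scheme with Random Gains

The demands need not be nested in this section.

### A. Realizations and alphabets

**Definition 4 (Realization).** A *realization* of a type consists of an invertible $M\times M$ matrix $\mathbf G=[\mathbf G_1\cdots\mathbf G_L]$, in which $\mathbf G_j$ has $e_j$ columns for $j\ge2$, and factorizations

$$\mathbf H_k[\mathbf G_j]_{j\notin\mathcal J_k}=\mathbf E_k\mathbf C_k,\qquad 1\le k\le K,$$

in which $\mathbf E_k$ has $a_k$ columns and these are linearly independent.

Every type has a realization: take $\mathbf G_j$ to be a basis of $S_j$, and let $\mathbf G_1$ complete the basis. Given a realization, put

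$$\mathbf B_k=\mathbf H_k[\mathbf G_j]_{j\in\mathcal J_k\setminus\{1\}},\qquad \mathbf T_k=[\mathbf E_k\;\;\mathbf B_k].$$

The matrix $\mathbf T_k$ has $t_k=a_k+\sum_{j\in\mathcal J_k\setminus\{1\}}e_j$ columns, and $t_k$ may exceed $N_k$. Under (1), constraint (2) reads

$$d_1+\mathbb E[t_k]\le N_k.\tag{3}$$

Let $\Gamma$ consist of $0$, $1$, the entries of all the $\mathbf C_k$, and the negatives of these elements. Define an increasing sequence of finite sets by

$$\Lambda_0=\{0,1\},\qquad \Lambda_{i+1}=\Big\{\sum_{u=1}^{2M}\gamma_u\lambda_u:\ \gamma_u\in\Gamma,\ \lambda_u\in\Lambda_i\Big\}.$$

**Lemma 1.** For every $\epsilon>0$ there is an integer $b=b(\epsilon,M,K)$ such that every realization, over any field, has an index $i<b$ with $|\Lambda_{i+1}|\le|\Lambda_i|^{1+\epsilon}$.

The proof is in Appendix A. An overloaded matrix $\mathbf T_k$ cannot be injective, but we need it to behave well only on the alphabet.

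**Definition 5 (Regular realization).** A realization is *$b$-regular* if, for every $k$, the matrix $\mathbf T_k$ maps any set of at most $N_k$ linearly independent vectors with entries in $\Lambda_b$ to linearly independent vectors.

**Lemma 2.** Let $\mathbf H$ be a generic channel over an algebraically closed field of infinite transcendence degree. Then every type of $\mathbf H$ has a realization that is $b$-regular for all $b$.

**Lemma 3.** For every $b$ there is a constant $c_b$, depending only on $b$, the dimensions and the demands, with the following property. Fix any $q$ and any public matrices over $\mathbb F_q$. For all but a fraction $c_b/q$ of the private matrices over $\mathbb F_q$, these matrices have full row rank and every type has a $b$-regular realization over $\mathbb F$.

These lemmas are proved in Appendices B and C.

### B. An achievable region

**Proposition 1.** Let $\epsilon>0$, and let $b$ be given by Lemma 1. If every type of $\mathbf H$ has a $b$-regular realization, then $(1+2\epsilon)^{-1}\mathcal P(\mathbf H)$ is contained in $\mathcal D(\mathbf H)$ in the Gaussian model, and in $\mathcal C(\mathbf H)$ in the deterministic model.

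*Proof.* Put $\kappa=(1+2\epsilon)^{-1}$ and $\rho=(1+\epsilon)\kappa<1$. Let $d\in\mathcal P(\mathbf H)$ be obtained from types $\alpha=1,\dots,A$ with probabilities $p_\alpha$. Fix a $b$-regular realization of each type, and mark its data with the superscript $\alpha$.

Let $\Lambda^\alpha\subseteq\Lambda^\alpha_+$ be the sets $\Lambda_i\subseteq\Lambda_{i+1}$ that Lemma 1 provides for this realization. For the common message, use $\Lambda^0=\Lambda^1$ and $\Lambda^0_+=\Lambda^1_+$. Below, $D$ is a large parameter, and $c$ denotes positive constants that do not depend on $D$.

*1) Encoding.* Set

$$n_0=\Big\lfloor\frac{\kappa d_1D}{\log|\Lambda^0|}\Big\rfloor,\qquad n_\alpha=\Big\lfloor\frac{\kappa p_\alpha D}{\log|\Lambda^\alpha|}\Big\rfloor .$$

Message $W_1$ selects symbols $s_i\in\Lambda^0$ for $i\le n_0$. Message $W_j$, $j\ge2$, selects vectors $s_{\alpha,i,j}\in(\Lambda^\alpha)^{e_j^\alpha}$ for all $\alpha$ and all $i\le n_\alpha$. By (1), message $j$ carries $\kappa d_jD-O(1)$ bits. The transmitted vector is

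$$X=\sum_{i\le n_0}s_i\,\zeta_i+\sum_{\alpha}\sum_{i\le n_\alpha}\xi_{\alpha,i}\sum_{j\ge2}\mathbf G_j^\alpha s_{\alpha,i,j}.\tag{4}$$

The vectors $\zeta_i$ and the scalars $\xi_{\alpha,i}$ are *gains*, which will be drawn at random and then fixed.

*2) Received signals.* We have

$$\mathbf H_kX=\sum_is_i\,\mathbf H_k\zeta_i+\sum_{\alpha,i}\xi_{\alpha,i}\mathbf T_k^\alpha z_{\alpha,i},$$

where $z_{\alpha,i}$ is obtained by stacking $\mathbf C_k^\alpha(s_{\alpha,i,j})_{j\notin\mathcal J_k}$ on top of $(s_{\alpha,i,j})_{j\in\mathcal J_k\setminus\{1\}}$. Call the collection of all $s_i$ and $z_{\alpha,i}$ the *label* at receiver $k$. The label determines every message that this receiver demands.

The difference of two labels is a *pattern*. It consists of scalars $u_i\in\Lambda^0_+$ and vectors $v_{\alpha,i}\in(\Lambda^\alpha_+)^{t_k^\alpha}$. The corresponding difference of noiseless outputs is

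$$\Delta=\sum_iu_i\,\mathbf H_k\zeta_i+\sum_{\alpha,i}\xi_{\alpha,i}\mathbf T_k^\alpha v_{\alpha,i}.\tag{5}$$

Define the *rank* of the pattern to be $N_k$ if some $u_i$ is nonzero. Otherwise, define it to be the dimension of the span of all the vectors $\mathbf T_k^\alpha v_{\alpha,i}$. By regularity, a nonzero pattern has rank at least one.

*3) Counting patterns.* We claim that

$$\#\{\text{patterns of rank } r\}\le c\,2^{\rho rD},\qquad 1\le r\le N_k.\tag{6}$$

For $r=N_k$, count all patterns. By (3), their number is at most

$$|\Lambda^0_+|^{n_0}\prod_\alpha|\Lambda^\alpha_+|^{n_\alpha t_k^\alpha}\le2^{\rho D(d_1+\mathbb E[t_k])}\le2^{\rho N_kD}.$$

Now let $r<N_k$, so that every $u_i$ is zero. For each $\alpha$, the vectors $v_{\alpha,i}$ span a space of dimension at most $r$. Otherwise $r+1\le N_k$ of them would be independent, and by regularity so would their images.

Each such space is spanned by vectors from a fixed finite set, so there are at most $c$ choices for these spaces. A vector in a space of dimension at most $r$ is determined by at most $r$ of its coordinates. Each space therefore contains at most $|\Lambda_+^\alpha|^r$ vectors with entries in $\Lambda_+^\alpha$. Since $\sum_\alpha p_\alpha=1$, the number of patterns is at most

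$$c\prod_\alpha|\Lambda_+^\alpha|^{rn_\alpha}\le c\,2^{\rho rD}.$$

*4) The deterministic channel.* Take $\nu$ large, and such that $\mathbb F_{q^\nu}$ contains the entries of all the realizations. Put $D=\nu\log q$. A block of $\nu$ channel uses acts as one use of the same channel over $\mathbb F_{q^\nu}$.

Draw the gains independently and uniformly over this field. For a pattern of rank $r$, the vector (5) is uniform on a space of dimension $r$, so $\Pr(\Delta=0)=2^{-rD}$. By (6) and the union bound, the probability that some nonzero pattern at some receiver has $\Delta=0$ is at most $c\,2^{-(1-\rho)D}$. For large $\nu$, we can thus fix gains for which every receiver recovers its label without error. The rates tend to $\kappa d$.

*5) The Gaussian channel.* Draw all entries of the gains independently from $\mathcal{CN}(0,1)$. For a pattern of rank $r$, the vector (5) is Gaussian. Its covariance dominates either $|u|^2\mathbf H_k\mathbf H_k^*$ for a nonzero $u\in\Lambda^0_+$, or $\sum_{i\le r}w_iw_i^*$ for $r$ independent vectors from a fixed finite set. Its $r$ largest eigenvalues are therefore bounded below by a positive constant, and

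$$\Pr\big(\|\Delta\|^2\le2^{-D}\big)\le c\,2^{-rD}.$$

By (6), with probability tending to one, distinct labels give outputs at distance more than $2^{-D/2}$ at every receiver. There are $O(D)$ gains. By Markov's inequality, with probability at least $1/2$, every vector (4) satisfies $\|X\|\le cD$. Fix gains with both properties.

Choose $2^D=P/(\log P)^3$ and scale $X$ by $\sqrt P/(cD)$. The power constraint holds, and the distance between distinct labels tends to infinity with $P$. Nearest-neighbor decoding thus recovers the label with error probability $o(1)$, uniformly over the inputs.

Finally, use an independent random outer code for each message. By Fano's inequality, the mutual information from the symbols of message $j$ to each receiver that demands it is at least $(\kappa d_j-o(1))\log P$. Hence $\kappa d\in\mathcal D(\mathbf H)$. ∎

Combining Proposition 1 with Lemmas 2 and 3 gives the following.

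**Theorem 1.** For arbitrary demands, the following statements hold.

1. Every generic Gaussian channel satisfies $\mathcal P(\mathbf H)\subseteq\mathcal D(\mathbf H)$.
2. For every $\epsilon>0$ there is a constant $c_\epsilon$, depending only on $\epsilon$, the dimensions and the demands, with the following property. For any $q$ and any public matrices over $\mathbb F_q$, all but a fraction $c_\epsilon/q$ of the private matrices satisfy $(1-\epsilon)\mathcal P(\mathbf H)\subseteq\mathcal C(\mathbf H)$.

## V. Optimality Results

The main results of the paper are the next two theorems. The numbers of messages, receivers and antennas are arbitrary in both.

**Theorem 2.** For nested demands, the DoF region of every generic Gaussian channel is

$$\mathcal D(\mathbf H)=\mathcal P(\mathbf H).$$

**Theorem 3.** Let the demands be nested and let $\epsilon>0$. For any $q$ and any public matrices over $\mathbb F_q$, all but a fraction $c_\epsilon/q$ of the private matrices satisfy

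$$(1-\epsilon)\,\mathcal P(\mathbf H)\subseteq\mathcal C(\mathbf H)\subseteq\mathcal P(\mathbf H).$$

Both follow from Theorem 1 and an outer bound that needs no genericity.

**Proposition 2.** For nested demands and every channel $\mathbf H$, the region $\mathcal D(\mathbf H)$ in the Gaussian model, and the region $\mathcal C(\mathbf H)$ in the deterministic model, is contained in $\mathcal P(\mathbf H)$.

### A. The entropy function of a code

Let $\Bbbk$ be the field generated by the entries of $\mathbf H$ in the Gaussian model, and let $\Bbbk=\mathbb F_q$ in the deterministic model. In both cases $\Bbbk$ is countable. Let $V$ be the space of row vectors of length $M$ over $\Bbbk$, and let $A_k\subseteq V$ be the row space of $\mathbf H_k$.

In the next lemma, $f_{\mathcal J}(A)$ is the normalized information about the input that an observer of $A$ obtains, given $W_{\mathcal J}$.

**Lemma 4.** Let $d$ be an achievable DoF tuple or rate tuple, with arbitrary demands. There are functions $f_{\mathcal J}$, $\mathcal J\subseteq[L]$, on the subspaces of $V$ such that $f_{\mathcal J}(0)=0$ and, whenever $\mathcal J\subseteq\mathcal J'$,

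$$0\le f_{\mathcal J}(B)-f_{\mathcal J}(A)\le\dim B-\dim A\qquad\text{for }A\subseteq B,\tag{7}$$

$$f_{\mathcal J}(A)-f_{\mathcal J}(A\cap B)\ge f_{\mathcal J'}(A+B)-f_{\mathcal J'}(B)\qquad\text{for all }A,B,\tag{8}$$

$$\sum_{j\in\mathcal J_k}d_j+f_{\mathcal J_k}(A_k)\le N_k\qquad\text{for all }k,\tag{9}$$

$$\sum_{j\in\mathcal J'\setminus\mathcal J}d_j\le f_{\mathcal J}(V)-f_{\mathcal J'}(V).\tag{10}$$

The proof is in Appendix D.

### B. A rounding lemma

**Lemma 5.** Suppose the functions $f_{\mathcal J}$ vanish at $0$ and satisfy (7) and (8). For all but finitely many $\omega\in(0,1)$, there are subspaces $U_{\mathcal J}(\omega)$ of the column space $\Bbbk^M$, piecewise constant in $\omega$, with the following properties.

1. If $\mathcal J\subseteq\mathcal J'$, then $U_{\mathcal J}(\omega)\supseteq U_{\mathcal J'}(\omega)$.
2. For every matrix $\mathbf A$ over $\Bbbk$ with row space $A$,
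$$\int_0^1\dim\big(\mathbf A\,U_{\mathcal J}(\omega)\big)\,d\omega\le f_{\mathcal J}(A),\tag{11}$$
with equality when $A=V$.

*Proof.* For each $\mathcal J$ and each real $\omega$, we minimize the *cost* $f_{\mathcal J}(B)-\omega\dim B$ over the subspaces $B\subseteq V$.

*1) Existence and uniqueness.* Fix $\mathcal J$ and write $f=f_{\mathcal J}$. Let $\mu(r)$ be the infimum of $f$ over the subspaces of dimension $r$. Put $\Psi(\omega)=\min_r(\mu(r)-\omega r)$.

For all but finitely many $\omega$, this minimum is attained at a single $r$. Fix such an $\omega$, and let every other dimension exceed the minimum by at least $\eta>0$.

Suppose two distinct subspaces $A$ and $B$ had cost below $\Psi(\omega)+\eta$. Both would have dimension $r$, so neither $A\cap B$ nor $A+B$ would. The costs of $A\cap B$ and $A+B$ would then sum to at least $2\Psi(\omega)+2\eta$. This contradicts (8) with $\mathcal J'=\mathcal J$.

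Hence exactly one subspace has cost below $\Psi(\omega)+\eta$, and it is the unique minimizer. Denote it by $F_{\mathcal J}(\omega)$. It is constant between consecutive exceptional values of $\omega$.

*2) Monotonicity.* Let $\mathcal J\subseteq\mathcal J'$ and $\omega\le\omega'$. Put $A=F_{\mathcal J}(\omega)$ and $B=F_{\mathcal J'}(\omega')$. By (8) and the optimality of $A$,

$$\begin{aligned}f_{\mathcal J'}(A+B)-f_{\mathcal J'}(B)&\le f_{\mathcal J}(A)-f_{\mathcal J}(A\cap B)\\&\le\omega\big(\dim A-\dim(A\cap B)\big)\\&\le\omega'\big(\dim(A+B)-\dim B\big).\end{aligned}$$

So $A+B$ is also a minimizer for $(\mathcal J',\omega')$, and uniqueness gives $A\subseteq B$. Define $U_{\mathcal J}(\omega)$ to be the annihilator of $F_{\mathcal J}(\omega)$. The first property follows.

*3) The integral.* Fix $\mathcal J$ again. By (7), the minimizer is $0$ for $\omega<0$ and $V$ for $\omega>1$. The minimizers therefore form a chain

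$$0=F_0\subset F_1\subset\dots\subset F_t=V,$$

and they change at points $\sigma_1<\dots<\sigma_t$ of $[0,1]$. By continuity of $\Psi$, both $F_{i-1}$ and $F_i$ are minimizers at $\omega=\sigma_i$. For any subspace $A$, we obtain

$$\begin{aligned}f(A\cap F_i)-f(A\cap F_{i-1})&\ge f\big((A\cap F_i)+F_{i-1}\big)-f(F_{i-1})\\&\ge\sigma_i\big(\dim(A\cap F_i)-\dim(A\cap F_{i-1})\big).\end{aligned}$$

The first step is (8), and the second is the optimality of $F_{i-1}$ at $\sigma_i$. Both steps are equalities when $A=V$. Summing over $i$ gives

$$f(A)\ge\int_0^1\Big(\dim A-\dim\big(A\cap F_{\mathcal J}(\omega)\big)\Big)\,d\omega .$$

The integrand equals $\dim(\mathbf A\,U_{\mathcal J}(\omega))$, which proves (11). ∎

### C. Proof of Proposition 2

Let $d$ be achievable. Apply Lemmas 4 and 5, and draw $\omega$ uniformly from $(0,1)$. Writing $U_\ell=U_{[\ell]}(\omega)$, we obtain a random chain

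$$U_1\supseteq U_2\supseteq\dots\supseteq U_L.$$

For $j\ge2$, let $S_j$ be a complement of $U_j$ in $U_{j-1}$. After extending scalars to $\mathbb F$, the tuple $(S_2,\dots,S_L)$ is a random assignment. By (10) and the equality case of (11),

$$\mathbb E[e_j]=f_{[j-1]}(V)-f_{[j]}(V)\ge d_j.$$

The demands are nested, so $\sum_{j\notin\mathcal J_k}S_j\subseteq U_{\ell_k}$. By (11) and (9),

$$\sum_{j\in\mathcal J_k}d_j+\mathbb E[a_k]\le\sum_{j\in\mathcal J_k}d_j+f_{\mathcal J_k}(A_k)\le N_k.$$

Remark 1 now gives $d\in\mathcal P(\mathbf H)$. Since $\mathcal P(\mathbf H)$ is closed, the proof is complete. ∎

## VI. Message Sets That Are Not Nested

Nested demands were needed only to obtain all the interference spaces from one chain. When each demand is shared by many receivers, this step can be avoided and the region has a closed form.

For a demand set $\mathcal J$ that occurs, let $N_{\mathcal J}$ be the least number of antennas among the receivers with that demand.

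**Corollary 1.** Consider a Gaussian channel with arbitrary demands, all of whose entries are algebraically independent over $\mathbb Q$. Suppose every occurring $\mathcal J\ne[L]$ is the demand of at least $M$ receivers with exactly $N_{\mathcal J}$ antennas. Then $\mathcal D(\mathbf H)$ is the set of $d\ge0$ such that

$$\sum_{j\in\mathcal J}d_j+\frac{N_{\mathcal J}}{M}\sum_{j\notin\mathcal J}d_j\le N_{\mathcal J}\qquad\text{for every occurring }\mathcal J.\tag{12}$$

*Proof.* Suppose (12) holds. Then $\sum_jd_j\le M$, and (12) remains true with any larger number of antennas in place of $N_{\mathcal J}$. For each $j\ge2$, with probability $d_j/M$, assign all of $\mathbb C^M$ to message $j$ and nothing to the others. With the remaining probability, assign nothing. This distribution satisfies (1) and (2), so Theorem 1 applies.

For the converse, the case $\mathcal J=[L]$ is (9). Otherwise, number $M$ receivers with demand $\mathcal J$ and $N=N_{\mathcal J}$ antennas as $1,\dots,M$. We claim that

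$$\sum_{k=1}^M\dim\mathbf H_kU\ge N\dim U\qquad\text{for every subspace }U.\tag{13}$$

Grassmannians are projective, so the tuples of matrices that violate (13) form an algebraic set defined over $\mathbb Q$. It suffices to exhibit one tuple outside this set.

Let $\mathbf H_k$ select the coordinates $k,\dots,k+N-1$ modulo $M$. Given $U$, choose $\dim U$ coordinates onto which it projects bijectively. Then $\dim\mathbf H_kU$ is at least the number of these coordinates that $\mathbf H_k$ selects. Each coordinate is selected $N$ times, which proves the claim.

By (11), (13) and (10),

$$\sum_{k=1}^Mf_{\mathcal J}(A_k)\ge Nf_{\mathcal J}(V)\ge N\sum_{j\notin\mathcal J}d_j.$$

Averaging (9) over these receivers gives (12). ∎

**Remark 3.** Take $g$ groups of single-antenna receivers, with one message per group and $d_1=0$. Then (12) gives the sum DoF $gM/(M+g-1)$, which is the value found in [16], [17]. For fixed receive antennas, the region (12) approaches the cut-set region as $M$ grows.

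## VII. Conclusion

For generic linear broadcast channels, nested multicast with any number of messages and receivers is governed by one linear feasibility problem. Its variables are the weights of subspace assignments, and each receiver contributes one constraint.

The results have two limitations. First, they are asymptotic. The Gaussian result is at the level of degrees of freedom, and the finite-field result loses a factor $1-\epsilon$. The power or field size that our proof needs grows quickly with the number of receivers and with $1/\epsilon$.

Second, the private receivers must be generic. Those of a combination network are not, and Example 2 shows that the outer bound can then be loose. This paper therefore does not determine the capacity of combination networks with four or more public receivers.

## Appendix A: Proof of Lemma 1

The matrices $\mathbf C_k$ have at most $w=KM^2$ entries in total. By induction, each element of $\Lambda_i$ is the value at these entries of an integer polynomial of degree at most $i$, whose coefficients have absolute values summing to at most $(2M)^i$. Hence

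$$\log|\Lambda_i|\le(i+1)^w\log\big(2(2M)^i+1\big),$$

which grows polynomially in $i$. If the conclusion failed for all $i<b$, then $\log|\Lambda_0|=1$ would give $\log|\Lambda_b|\ge(1+\epsilon)^b$. This is impossible for a large enough $b$ that depends only on $\epsilon$, $M$ and $K$. ∎

## Appendix B: Proof of Lemma 2

Call the field $\mathbb F$, and start with any realization of the type. Let $\Bbbk_0$ be the subfield generated by the entries of the public matrices. Let $\Bbbk_1$ be generated by the entries of $\mathbf H$, $\mathbf G$ and all $\mathbf E_k,\mathbf C_k$.

For each private receiver, replace the columns of $\mathbf H_k\mathbf G$ that belong to the blocks $j\in\mathcal J_k$ by columns of new indeterminates. Keep the other columns, and call the result $\mathbf H_k'\mathbf G$. This defines $\mathbf H_k'$, since $\mathbf G$ is invertible. For public receivers, put $\mathbf H_k'=\mathbf H_k$. Let $\Bbbk_2$ be $\Bbbk_1$ with all the indeterminates adjoined.

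The entries of the private matrices $\mathbf H_k'$ are algebraically independent over $\Bbbk_0$. Indeed, a relation among them would be a polynomial identity in the indeterminates. Substituting the original columns would give the same relation for $\mathbf H$, which is generic.

There is thus an isomorphism $\Bbbk_0(\mathbf H')\to\Bbbk_0(\mathbf H)$ that fixes $\Bbbk_0$ and sends $\mathbf H'$ to $\mathbf H$. The field $\Bbbk_2$ is finitely generated, and $\mathbb F$ is algebraically closed of infinite transcendence degree. The isomorphism therefore extends to an embedding $\tau:\Bbbk_2\to\mathbb F$.

Since $\mathbf H_k\tau(\mathbf G)=\tau(\mathbf H_k'\mathbf G)$, the matrices $\tau(\mathbf G),\tau(\mathbf E_k),\tau(\mathbf C_k)$ form a realization of the same type for $\mathbf H$. We now use the unprimed notation for this new realization. The matrices $\mathbf E_k$ and all the sets $\Lambda_b$ are over the field $\mathbb K=\tau(\Bbbk_1)$, and the entries of $\mathbf B_k$ are algebraically independent over $\mathbb K$.

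Let $Q\subseteq\mathbb K^{t_k}$ be a subspace of dimension $r\le N_k$. Write its vectors as $(x,y)$, so that $\mathbf T_k$ maps $(x,y)$ to $\mathbf E_kx+\mathbf B_ky$. Choose a basis of $Q$ consisting of vectors $(x_i,0)$ and of vectors $(x_i,y_i)$ whose parts $y_i$ are independent.

The vectors of the first kind have independent images, because $\mathbf E_k$ is injective. The images of the others can be prescribed freely by substituting a suitable matrix over $\mathbb K$ for $\mathbf B_k$. As $r\le N_k$, some substitution makes all $r$ images independent.

Some $r\times r$ minor of the images is thus a nonzero polynomial over $\mathbb K$ in the entries of $\mathbf B_k$. By algebraic independence, it does not vanish. Hence the realization is $b$-regular for every $b$. ∎

## Appendix C: Proof of Lemma 3

Write $y$ for the entries of the public matrices and $x$ for those of the private matrices. Call a channel *$\beta$-generic* if the following holds for every integer polynomial $\phi$ whose degree and coefficients are bounded by $\beta$: either $\phi(y,\cdot)$ is the zero polynomial, or $\phi(y,x)\ne0$.

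Consider the statement that the private matrices have full row rank and every type has a $b$-regular realization. It is a first-order formula in $(y,x)$ in the language of rings, for three reasons:

- There are finitely many possible types.
- The set $\Lambda_b$ consists of the values of a fixed finite list of integer polynomials in the entries of the $\mathbf C_k$.
- Ranks are expressed by minors.

We claim that, for some $\beta$, this formula holds for every $\beta$-generic channel over every algebraically closed field. If not, choose a counterexample for each $\beta$ and take a nonprincipal ultraproduct.

By Łoś's theorem, a first-order formula holds in the ultraproduct exactly when it holds in almost all factors [24]. The ultraproduct is therefore algebraically closed. It is also uncountable, so it has infinite transcendence degree. Its channel is $\beta$-generic for every $\beta$, and hence generic, yet the formula fails for it. This contradicts Lemma 2 and proves the claim.

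Now fix $y$ over $\mathbb F_q$. The definition of $\beta$-genericity involves finitely many polynomials. Each nonzero $\phi(y,\cdot)$ vanishes on at most a fraction $\beta/q$ of the points $x$, by the Schwartz–Zippel lemma [25]. A union bound completes the proof. ∎

## Appendix D: Proof of Lemma 4

Consider the Gaussian model first. Choose powers $P\to\infty$ and, for each, a code of length $n$ whose normalized rates tend to $d$ and whose error probability tends to zero. For a matrix $\mathbf A$ over $\Bbbk$ with $M$ columns, let $Y_{\mathbf A}=\mathbf AX^n+Z_{\mathbf A}$, where the noise is white and independent of everything else. Put

$$\varphi_{\mathcal J}(\mathbf A)=\frac{I(X^n;Y_{\mathbf A}\mid W_{\mathcal J})}{n\log P}.$$

Appending the rows of a matrix $\mathbf B$ to $\mathbf A$ increases this quantity by

$$\frac{h(Y_{\mathbf B}\mid Y_{\mathbf A},W_{\mathcal J})-h(Z_{\mathbf B})}{n\log P}\ \ge0.\tag{14}$$

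The increment (14) has three properties.

1. If $\mathbf B$ is a single row, it is at most $\log(1+\|\mathbf B\|^2P)/\log P$, by the power constraint.
2. If $\mathbf B=\mathbf C\mathbf A$, it is at most $\log\det(\mathbf I+\mathbf C\mathbf C^*)/\log P$, because $Y_{\mathbf B}-\mathbf CY_{\mathbf A}=Z_{\mathbf B}-\mathbf CZ_{\mathbf A}$.
3. It does not increase when $\mathcal J$ grows or when rows are added to $\mathbf A$, because conditioning reduces entropy.

There are countably many matrices over $\Bbbk$, and by the first property each $\varphi_{\mathcal J}(\mathbf A)$ stays bounded. A diagonal argument gives a subsequence along which all of them converge.

By the second property, the limit depends only on the row space $A$ of $\mathbf A$. Call it $f_{\mathcal J}(A)$. The first property gives (7). The third gives (8), on comparing the effect of appending a basis of $A$ to a basis of $A\cap B$ and to a basis of $B$.

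Fano's inequality at receiver $k$ gives

$$\sum_{j\in\mathcal J_k}d_j\le f_\emptyset(A_k)-f_{\mathcal J_k}(A_k),$$

and $f_\emptyset(A_k)\le N_k$ by (7). This proves (9).

The receivers together decode every message. With $A_*=\sum_kA_k$, Fano's inequality therefore gives

$$\sum_{j\in\mathcal J'\setminus\mathcal J}d_j\le f_{\mathcal J}(A_*)-f_{\mathcal J'}(A_*).$$

By (8) with $A=V$ and $B=A_*$, the right side is at most $f_{\mathcal J}(V)-f_{\mathcal J'}(V)$. This proves (10).

In the deterministic model, take $Y_{\mathbf A}=\mathbf AX^n$ and normalize by $n\log q$. The increment (14) becomes the normalized conditional entropy of $Y_{\mathbf B}$. It is at most one for a single row, it is zero when $\mathbf B=\mathbf C\mathbf A$, and it has the third property as well. The rest of the proof is unchanged. ∎
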